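\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\Mp}{\mathcal M^+}
\newcommand{\Mm}{\mathcal M^-}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda_1^+}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}

\title[Logistic equations with sanctuary: a short proof]{A short proof of the
sharp existence theorem for fully nonlinear logistic equations with sanctuary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J60; 35D40; 35P30}
\keywords{Fully nonlinear elliptic equations; logistic equation; principal
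eigenvalue; barriers}

\begin{document}

\begin{abstract}
Birindelli, Galise and Leoni determined the values of $\mu$ for which
$\F(x,D^2u)+\mu u=k(x)u^p$, with $p>1$ and $k\geq0$, has a positive solution
vanishing on the boundary, and proved its uniqueness. We derive their theorem
from the definition of the principal eigenvalue and one explicit barrier,
without using any spectral theory. The same barrier gives their asymptotic
results, with no H\"older assumption on the data.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^N$ be a bounded $C^2$ domain, $p>1$ and $\mu\in\R$. We look
for viscosity solutions $u\in C(\ol\Om)$ of
\begin{equation}\label{P}
\left\{\begin{array}{cl}
\F(x,D^2u)+\mu u=k(x)u^p & \mbox{in }\Om\\
u>0 & \mbox{in }\Om\\
u=0 & \mbox{on }\partial\Om .
\end{array}\right.
\end{equation}
The operator $\F$ is uniformly elliptic and positively $1$-homogeneous.
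Precisely, it satisfies conditions \eqref{F1}--\eqref{F3} of Section~2
throughout the paper. On the coefficient $k$ we assume
\begin{equation}\label{K}\tag{K}
k\in C(\Om),\qquad 0\leq k\leq k_1,\qquad \{x\in\Om: k(x)=0\}=\ol{\Om_0},
\end{equation}
where $\Om_0$ is either empty or a $C^2$ domain with $\Om_0\subset\subset\Om$.
This includes both cases treated in \cite{BGL}: (K1), where $\inf k>0$, and
(K2), where $k$ vanishes on $\ol{\Om_0}$ and has positive infimum outside each
neighborhood of it. In population dynamics, $\Om_0$ is a sanctuary where
crowding does not limit growth.

For linear diffusion the problem with a sanctuary was studied by Ouyang
\cite{Ou}, del Pino \cite{DP}, and Fraile, Koch Medina, L\'opez-G\'omez and
Merino \cite{FKLM}. Du and Huang \cite{DH} described the blow-up of the
solutions, and Daners and L\'opez-G\'omez \cite{DL} simplified the construction
of supersolutions and allowed rough sanctuaries. The fully nonlinear case is due
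to Birindelli, Galise and Leoni \cite{BGL}, and a nonlocal version to Galise and
Kitano \cite{GK}.

The thresholds are principal eigenvalues in the sense of \cite{BNV,BD,QS}. For a
domain $D\subset\Om$, set
\[
\lam(D):=\sup\{\nu\in\R:\ \exists\,\psi\in C(D),\ \psi>0,\
\F(x,D^2\psi)+\nu\psi\leq0\ \mbox{in }D\},
\]
and let $\lam(\emptyset):=+\infty$. Our main purpose is to give a simple proof
of the following result, which contains both parts of \cite[Theorem 1]{BGL}.

\begin{theorem}\label{main}
Assume \eqref{F1}--\eqref{F3} and \eqref{K}. Problem \eqref{P} has a solution if
and only if
\[
\lam(\Om)<\mu<\lam(\Om_0).
\]
In that case the solution $u_\mu$ is unique.
\end{theorem}

We also recover the other two theorems of \cite{BGL}. For $D=\Om$ or $\Om_0$,
let $\phi_D\in C(\ol D)$ denote the positive solution of
\begin{equation}\label{eig}
\F(x,D^2\phi)+\lam(D)\phi=0\ \mbox{ in }D,\qquad \phi=0\ \mbox{ on }\partial D,
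\qquad \|\phi\|_\infty=1 .
\end{equation}
Its existence and uniqueness will come out of the proofs.

\begin{theorem}\label{low}
Under the hypotheses of Theorem \ref{main}, as $\mu\downarrow\lam(\Om)$ we have
$u_\mu\to0$ and $u_\mu/\|u_\mu\|_{L^\infty(\Om)}\to\phi_\Om$ uniformly in $\Om$.
\end{theorem}

\begin{theorem}\label{high}
Under the hypotheses of Theorem \ref{main}, let $\Om_0\neq\emptyset$ and
$\mu\uparrow\lam(\Om_0)$. Then $u_\mu\to+\infty$ and
$u_\mu/\|u_\mu\|_{L^\infty(\Om_0)}\to\phi_{\Om_0}$ uniformly in $\ol{\Om_0}$.
Moreover, $u_\mu$ converges locally uniformly in $\Om\setminus\ol{\Om_0}$ to the
minimal positive solution of
\begin{equation}\label{large}
\left\{\begin{array}{cl}
\F(x,D^2U)+\lam(\Om_0)U=k(x)U^p & \mbox{in }\Om\setminus\ol{\Om_0}\\
U=0 & \mbox{on }\partial\Om\\
U=+\infty & \mbox{on }\partial\Om_0 .
\end{array}\right.
\end{equation}
\end{theorem}

In \cite{BGL}, Theorem \ref{high} requires the data to be H\"older continuous.
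We do not need this.

The proofs in \cite{BGL,GK} rely on the existence and rigidity of principal
eigenfunctions, on a sweeping argument combining the maximum principle in small
domains with a strong comparison principle, and on the continuity of $\lam$
under enlargement of $\Om_0$. None of these is used here. The point is that the
superlinear term produces strict inequalities everywhere except on
\[
Z:=\partial\Om\cup\ol{\Om_0},
\]
and that on $Z$ they can be produced by adding an explicit $C^2$ function. This
gives both the comparison principle and the lower threshold. The barrier behind
that function also extends any $\psi$ from the definition of $\lam(\Om_0)$
across $\partial\Om_0$. Finally, no nontrivial subsolution is needed, since the
definition of $\lam(\Om)$ prevents positive supersolutions from being small.

Several ingredients are borrowed. Dividing by a positive supersolution is the
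classical device of \cite{PW,BNV}, and barriers are used in \cite{BCPR} to
identify different definitions of the principal eigenvalue. Extending a local
supersolution and multiplying it by a large constant is the usual method for
linear operators, see \cite{FKLM}. Gluing by a minimum, and the argument for
$\mu<\lam(\Om_0)$, appear in \cite{BGL}. Perron's method is used in \cite{GK}.

Section 2 contains the hypotheses, the textbook results we quote, the barrier
and the comparison principle. Theorem \ref{main} is proved in Section 3, and
Theorems \ref{low} and \ref{high} in Section 4.

\section{Preliminaries and the comparison principle}

\subsection{Hypotheses and notation}
Let $\mathcal S_N$ be the space of symmetric $N\times N$ matrices. As in
\cite{BGL}, $\F\in C(\Om\times\mathcal S_N)$ satisfies, for some
$0<\lambda\leq\Lambda$ and some modulus of continuity $\omega$,
\begin{gather}
\lambda\tr P\leq\F(x,X+P)-\F(x,X)\leq\Lambda\tr P\qquad\mbox{for }P\geq0,
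\label{F1}\tag{F1}\\
\F(x,tX)=t\F(x,X)\qquad\mbox{for }t\geq0,\label{F2}\tag{F2}\\
\F(x,X)-\F(y,Y)\leq\omega(\alpha|x-y|^2+|x-y|),\label{F3}\tag{F3}
\end{gather}
the last inequality being required whenever $\alpha>0$ and
\begin{equation}\label{mat}
-3\alpha\begin{pmatrix}I&0\\0&I\end{pmatrix}\leq
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\leq
3\alpha\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
\end{equation}
The Pucci operators $\Mp(X)$ and $\Mm(X)$ are the supremum and the infimum of
$\tr(AX)$ over $\lambda I\leq A\leq\Lambda I$. Thus
$\Mm(Y)\leq\F(x,X+Y)-\F(x,X)\leq\Mp(Y)$. For $C^2$ functions we write
\[
\LL\zeta:=\Mp(D^2\zeta)+\mu\zeta .
\]
Inequalities for nonsmooth functions are meant in the viscosity sense. Unless
another equation is specified, sub- and supersolutions refer to
\begin{equation}\label{E}
\F(x,D^2u)+\mu u=k(x)u^p .
\end{equation}

\subsection{Standard tools}
We quote the following four results.

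\begin{itemize}
\item[(A)] \emph{Theorem on sums} \cite[Theorem 3.2]{CIL}. If $u$ is USC, $v$ is
LSC and $u(x)-v(y)-\frac\alpha2|x-y|^2$ has a local maximum at
$(\hat x,\hat y)$, then there are $X,Y$ satisfying \eqref{mat} with
$(\alpha(\hat x-\hat y),X)\in\ol J^{2,+}u(\hat x)$ and
$(\alpha(\hat x-\hat y),Y)\in\ol J^{2,-}v(\hat y)$.

\item[(B)] \emph{Perron's method} \cite[Theorem 4.1]{CIL}. Let
$G(x,r,q,X)$ be continuous, nondecreasing in $r$ and nonincreasing in $X$.
Suppose that comparison holds between semicontinuous sub- and supersolutions of
the problem $G(x,U,DU,D^2U)=0$ in $\Om$, $U=0$ on $\partial\Om$. If there are a
subsolution and a supersolution in $C(\ol\Om)$ vanishing on $\partial\Om$, then
a solution in $C(\ol\Om)$ lies between them.

\item[(C)] \emph{Compactness} \cite[Propositions 4.10 and 2.9]{CC}. If
$\F(x,D^2u_n)=f_n$ in an open set, with $u_n,f_n$ continuous and locally
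uniformly bounded, then $(u_n)$ is locally equicontinuous. If $u_n\to u$ and
$f_n\to f$ locally uniformly, then $\F(x,D^2u)=f$.

\item[(D)] \emph{Strong minimum principle} \cite[Proposition 4.9]{CC}. If
$u\geq0$ is continuous and $\Mm(D^2u)\leq0$ in a domain, then $u>0$ or
$u\equiv0$.
\end{itemize}

If $\mu>0$, a nonnegative solution of \eqref{E} satisfies $\Mm(D^2u)\leq0$ near
each of its zeros. Hence, by (D), it is positive or identically zero.

We use (A) only through the next lemma. It is standard (compare
\cite[Proposition 8]{BGL}), and we include the proof.

\begin{lemma}\label{contact}
In an open subset of $\Om$, let $u$ be USC, $v$ be LSC, and
\[
\F(x,D^2u)+\mu u\geq f(x,u),\qquad \F(x,D^2v)+\mu v\leq g(x,v),
\]
with $f,g$ continuous. If $\zeta\in C^2$ and $u-v\leq\zeta$ near $x_0$, with
equality at $x_0$, then
\[
f(x_0,u(x_0))-g(x_0,v(x_0))\leq\LL\zeta(x_0).
\]
\end{lemma}

\begin{proof}
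Adding $|x-x_0|^4$ to $\zeta$, we may assume that $x_0$ is the only maximum
point of $u-v-\zeta$ in a closed ball $\ol B$ centered at $x_0$. Let
$(x_\alpha,y_\alpha)$ maximize $(u-\zeta)(x)-v(y)-\frac\alpha2|x-y|^2$ over
$\ol B\times\ol B$. As $\alpha\to\infty$, we have
$\alpha|x_\alpha-y_\alpha|^2\to0$, $x_\alpha,y_\alpha\to x_0$ and
$u(x_\alpha)-v(y_\alpha)\to u(x_0)-v(x_0)$, see \cite[Lemma 3.1]{CIL}. By
semicontinuity, $u(x_\alpha)\to u(x_0)$ and $v(y_\alpha)\to v(x_0)$. Applying
(A) to $u-\zeta$ and $v$, and then \eqref{F1} and \eqref{F3}, we get
\begin{align*}
f(x_\alpha,u(x_\alpha))-g(y_\alpha,v(y_\alpha))
&\leq\F(x_\alpha,X+D^2\zeta(x_\alpha))-\F(y_\alpha,Y)
+\mu(u(x_\alpha)-v(y_\alpha))\\
&\leq\Mp(D^2\zeta(x_\alpha))+\mu\zeta(x_0)+o(1).\qedhere
\end{align*}
\end{proof}

\subsection{The barrier}

\begin{lemma}\label{barrier}
Let $\mu>0$, and let $D=\Om$ or $D=\Om_0\neq\emptyset$. There is
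$\sigma=\sigma_D\in C^2(\R^N)$, positive in $D$, negative outside $\ol D$ and
with nonzero gradient on $\partial D$, such that for all small $\eta\in(0,1)$
\begin{equation}\label{bar}
\LL(\sigma+\delta)\leq-1\quad\mbox{in }\ol\Om\cap\{|\sigma|\leq\eta\},
\quad\mbox{for every }\delta\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Since $D$ is $C^2$, there is $\rho\in C^2(\R^N)$ with these signs and with
$\nabla\rho\neq0$ on $\partial D$. Set $\sigma=1-e^{-A\rho}$. For $A$ large,
\[
\LL(\sigma+1)\leq A\,\Mp(D^2\rho)-\lambda A^2|\nabla\rho|^2+\mu\leq-2
\quad\mbox{on }\partial D .
\]
Now \eqref{bar} follows by continuity, since
$\LL(\sigma+\delta)\leq\LL(\sigma+1)$.
\end{proof}

Consequently, for every $\mu\in\R$ there is $\zeta\in C^2(\ol\Om)$ such that
\begin{equation}\label{zeta}
\zeta>0\ \mbox{ on }\partial\Om,\qquad
\LL\zeta<0\ \mbox{ on }Z=\partial\Om\cup\ol{\Om_0}.
\end{equation}
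Indeed, for $\mu>0$ take any $\zeta$ equal to $\sigma_\Om+1$ near $\partial\Om$
and to $-1$ near $\ol{\Om_0}$. For $\mu\leq0$ take $\zeta=R^2-|x|^2$ with $R$
large.

\subsection{The comparison principle}

\begin{proposition}\label{comp}
Let $u\in USC(\ol\Om)$ and $v\in LSC(\ol\Om)$ be nonnegative, $u$ a subsolution
and $v$ a supersolution of \eqref{E} in $\Om$. If $v>0$ in $\Om$ and $u\leq v$
on $\partial\Om$, then $u\leq v$ in $\Om$.
\end{proposition}

\begin{proof}
Suppose that $u>\tau v$ somewhere for some $\tau>1$, and let $\zeta$ be as in
\eqref{zeta}. For small $\ep>0$ the set $\{u-\ep\zeta\geq\tau v\}$ is nonempty,
compact and disjoint from $\partial\Om$. Hence $(u-\ep\zeta)/v$ attains its
maximum over $\Om$, say $t_\ep\geq\tau$, at a point $x_\ep\in\Om$. Lemma
\ref{contact}, applied to $u$, $t_\ep v$ and $\ep\zeta$, gives
\begin{equation}\label{key}
k\,(u^p-t_\ep v^p)\leq\ep\,\LL\zeta\qquad\mbox{and}\qquad u=t_\ep v+\ep\zeta
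\qquad\mbox{at }x_\ep .
\end{equation}
Along a sequence $\ep\to0$ we have $x_\ep\to\bar x\in\ol\Om$.

If $\bar x\in\partial\Om$, then eventually $\zeta(x_\ep)>0$ and
$\LL\zeta(x_\ep)<0$. So $u^p\geq t_\ep v^p$ at $x_\ep$, which contradicts
\eqref{key}.

If $\bar x\in\Om$, then $v(x_\ep)$ stays away from $0$. Thus
$u=(1+o(1))\,t_\ep v$ at $x_\ep$, and for small $\ep$
\[
u^p-t_\ep v^p\geq t_\ep v^p\big((1+o(1))\tau^{p-1}-1\big)\geq c>0
\qquad\mbox{at }x_\ep .
\]
Now \eqref{key} forces $k(\bar x)=0$ and $\LL\zeta(\bar x)\geq0$. This
contradicts \eqref{zeta}.
\end{proof}

\section{Existence and nonexistence of positive solutions}

We first show that the condition on $\mu$ is necessary.

\begin{proposition}\label{nec}
If \eqref{P} has a solution $u$, then $\lam(\Om)<\mu<\lam(\Om_0)$.
\end{proposition}

\begin{proof}
Let $\zeta$ be as in \eqref{zeta}. Near $Z$ the function $-\LL\zeta$ has a
positive lower bound, and away from $Z$ so does $ku^p$. We can therefore fix
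$\ep>0$ and $c>0$ such that $w:=u-\ep\zeta$ is positive somewhere and
\[
ku^p-\ep\,\LL\zeta\geq c\quad\mbox{in }\Om .
\]
Let $\psi>0$ satisfy $\F(x,D^2\psi)+\nu\psi\leq0$ in $\Om$. Since $w<0$ near
$\partial\Om$, the quotient $w/\psi$ attains a positive maximum $t$ at some
$x_0\in\Om$. Lemma \ref{contact}, applied to $u$, $t\psi$ and $\ep\zeta$, gives
\[
c\leq ku^p-\ep\,\LL\zeta\leq(\mu-\nu)\,t\psi=(\mu-\nu)\,w\qquad\mbox{at }x_0 .
\]
Hence $\nu\leq\mu-c/\max w$. Taking the supremum over $\nu$, we get
$\lam(\Om)<\mu$. In particular $\mu>0$, because $\psi\equiv1$ shows that
$\lam(\Om)\geq0$.

If $\Om_0\neq\emptyset$, let $m=\frac12\min_{\ol{\Om_0}}u>0$ and
$M=\max_{\ol{\Om_0}}u$. In $\Om_0$ the function $u-m$ is positive and
$\F(x,D^2(u-m))=-\mu u\leq-\frac{\mu M}{M-m}(u-m)$. Therefore
\begin{equation}\label{gap}
\lam(\Om_0)\geq\frac{\mu M}{M-m}>\mu.\qedhere
\end{equation}
\end{proof}

For existence we need a strict supersolution.

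\begin{lemma}\label{super}
If $0<\mu<\lam(\Om_0)$, there is $W\in C(\ol\Om)$, positive in $\Om$ and zero on
$\partial\Om$, such that $\F(x,D^2W)+\mu W\leq kW^p-1$ in $\Om$.
\end{lemma}

\begin{proof}
It suffices to find $w\in C(\ol\Om)\cap C^2(\Om\setminus\ol{\Om_0})$, positive
in $\Om$ and zero on $\partial\Om$, such that
\begin{equation}\label{lin}
\F(x,D^2w)+\mu w\leq-1
\end{equation}
near $Z$. Indeed, $W=tw$ then satisfies the required inequality near $Z$ for
every $t\geq1$. On the remaining compact subset of $\Om\setminus\ol{\Om_0}$ we
have $t\LL w\leq t^pkw^p-1$ for $t$ large, since $p>1$.

If $\Om_0=\emptyset$, take $w=\sigma_\Om$. Otherwise, let $\sigma=\sigma_{\Om_0}$
and $\eta$ be as in Lemma \ref{barrier}. By the definition of $\lam(\Om_0)$,
there are $\nu>\mu$ and a continuous $\psi>0$ with
$\F(x,D^2\psi)+\nu\psi\leq0$ in $\Om_0$. The function $V:=\psi+\sigma+1>1$
satisfies
\[
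\F(x,D^2V)+\mu V\leq-(\nu-\mu)\psi+\LL(\sigma+1)\quad\mbox{in }\Om_0 .
\]
The right-hand side is at most $-1$ where $\sigma\leq\eta$, by \eqref{bar}. The
same holds on the compact set $\{\sigma\geq\eta\}$ once $\psi$ is replaced by a
large multiple of itself. So $V$ satisfies \eqref{lin} in $\Om_0$.

Next choose $B>1/\eta$ with $B\eta>V$ on $\{\sigma=\eta\}$, and set
$h:=\frac12+B\sigma$. By \eqref{bar} with $\delta=\frac1{2B}$, the function $h$
satisfies \eqref{lin} where $|\sigma|<\eta$. Moreover, $h>V$ near
$\{\sigma=\eta\}$, and $h<1<V$ in $\Om_0$ near $\partial\Om_0$. Hence
\[
w_0:=\left\{\begin{array}{cl}
V&\mbox{where }\sigma\geq\eta\\
\min\{V,h\}&\mbox{where }0<\sigma<\eta\\
h&\mbox{where }-\frac1{2B}<\sigma\leq0
\end{array}\right.
\]
is continuous and positive, and satisfies \eqref{lin}, in the neighborhood
$O=\Om\cap\{\sigma>-\frac1{2B}\}$ of $\ol{\Om_0}$. Take
$w=\chi w_0+(1-\chi)\sigma_\Om$, where $\chi\in C_c^\infty(O)$,
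$0\leq\chi\leq1$ and $\chi=1$ near $\ol{\Om_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness follows from Proposition \ref{comp}, and necessity is Proposition
\ref{nec}. Let $\lam(\Om)<\mu<\lam(\Om_0)$, so that $\mu>0$, and let $W$ be
given by Lemma \ref{super}. For small $\ep>0$ the constant $\ep$ is a
subsolution of \eqref{E}, and $W+\ep$ is a supersolution. The two agree on
$\partial\Om$. By Proposition \ref{comp} and Perron's method, \eqref{E} has a
solution $u^\ep\in C(\ol\Om)$ with
\[
\ep\leq u^\ep\leq W+\ep .
\]
(To be in the exact setting of (B), write $u=\ep e^U$. Then \eqref{E} becomes
$-\F(x,D^2U+DU\otimes DU)-\mu+\ep^{p-1}k\,e^{(p-1)U}=0$.)

Since $u^\ep>0$ and
$\F(x,D^2u^\ep)+(\mu-k_1\|u^\ep\|_\infty^{p-1})u^\ep\leq0$, the definition of
$\lam(\Om)$ yields
\[
k_1\|u^\ep\|_\infty^{p-1}\geq\mu-\lam(\Om)>0 .
\]
By (C) in the interior, and by the bound $0\leq u^\ep\leq W+\ep$ near
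$\partial\Om$, the functions $u^\ep$ converge uniformly in $\ol\Om$ along a
sequence $\ep\to0$. The limit is a nonnegative solution of \eqref{E} which
vanishes on $\partial\Om$ and is not identically zero. By (D) it is positive.
\end{proof}

\begin{remark}
Some authors allow lower semicontinuous $\psi$ in the definition of $\lam$. This
gives the same number on any $C^2$ domain. Indeed, with $k\equiv1$ there is a
solution for every $\mu$ above our $\lam$, and the first part of the proof of
Proposition \ref{nec} applies unchanged to lower semicontinuous $\psi$.
\end{remark}

\section{Asymptotic behavior}

By Proposition \ref{comp}, $u_\mu$ is nondecreasing in $\mu$. We also recall why
$0<\lam(D)<\infty$. For the lower bound take $\psi=R^2-|x|^2$. For the upper
bound, in a ball $B_r(x_0)\subset\subset D$ the function
$b=(r^2-|x-x_0|^2)^2$ satisfies $\Mm(D^2b)+Cb\geq0$ for some $C$. Touching an
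admissible $\psi$ from below with a multiple of $b$ gives $\nu\leq C$.

One lemma identifies the normalized limit at both endpoints.

\begin{lemma}\label{norm}
Let $D=\Om$ or $D=\Om_0\neq\emptyset$. Let $\mu_n\to\lam(D)$ within the
existence range, $u_n=u_{\mu_n}$ and $v_n=u_n/\|u_n\|_{L^\infty(\Om)}$. Assume
that $ku_n^{p-1}\to0$ uniformly in $D$, and that $v_n\to0$ uniformly on compact
subsets of $\ol\Om\setminus\ol D$. Then \eqref{eig} has exactly one positive
solution $\phi_D$, and $v_n$ converges uniformly in $\ol\Om$ to $\phi_D$
extended by zero.
\end{lemma}

\begin{proof}
Take $\sigma=\sigma_D$ and $\eta$ from Lemma \ref{barrier} for the parameter
$\bar\mu=\sup\mu_n$, and fix $C>\max\{\bar\mu,1/\eta\}$. We have
\[
\F(x,D^2v_n)=(ku_n^{p-1}-\mu_n)v_n\geq-\bar\mu\quad\mbox{in }\Om,
\]
while $\Mp(D^2\sigma)\leq-1$ where $|\sigma|\leq\eta$. So, for
$\delta\in(0,\eta)$, the function $v_n-C(\sigma+\delta)$ has no local maximum in
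$\Om\cap\{-\delta<\sigma<\eta\}$. For large $n$ we have $v_n\leq\delta$ on
$\ol\Om\cap\{\sigma\leq-\delta\}$. Since also $v_n\leq1$ in $\Om$ and $v_n=0$ on
$\partial\Om$, it follows that
\[
v_n\leq\delta+C(\sigma+\delta)^+\quad\mbox{in }\ol\Om\quad\mbox{for large }n .
\]
Together with (C) in $D$, this shows that every subsequence of $(v_n)$ has a
further subsequence converging uniformly in $\ol\Om$. The limit vanishes outside
$D$ and solves \eqref{eig}, and it is positive in $D$ by (D).

It remains to show that two positive solutions $\phi,\psi$ of \eqref{eig}
coincide. Let $t=\max_{\{\sigma\geq\eta\}}\phi/\psi$. For small $\ep>0$, the
quotient $(\phi-\ep(\sigma+1))/\psi$ attains a positive maximum at some
$x_\ep\in D$. Lemma \ref{contact} gives $\LL(\sigma+1)(x_\ep)\geq0$ for the
parameter $\lam(D)\leq\bar\mu$, so $\sigma(x_\ep)>\eta$ by \eqref{bar}. The
maximum is therefore at most $t$. Letting $\ep\to0$, we see that
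$z=t\psi-\phi\geq0$ in $D$, and $z$ vanishes at an interior point. By Lemma
\ref{contact} again, $\Mm(D^2z)\leq-\lam(D)z\leq0$. Hence $z\equiv0$ by (D), and
$t=1$ by the normalization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Let $\mu_n\downarrow\lam(\Om)$. By monotonicity and (C), $u_{\mu_n}$ converges
uniformly in $\ol\Om$ to a nonnegative solution of \eqref{E} with
$\mu=\lam(\Om)$, vanishing on $\partial\Om$. This limit cannot be positive, by
Proposition \ref{nec}, so it is zero. Now apply Lemma \ref{norm} with $D=\Om$.
\end{proof}

In particular, taking $k\equiv1$ shows that $\phi_\Om$ exists. The computation
leading to \eqref{gap}, applied to $\phi_\Om$, then gives
$\lam(\Om)<\lam(\Om_0)$. So the existence range is never empty.

\begin{proof}[Proof of Theorem \ref{high}]
Write $\lambda_0=\lam(\Om_0)$. Take $\LL$, $\sigma=\sigma_{\Om_0}$ and
$\sigma_\Om$ for the parameter $\lambda_0$, with $\eta$ so small that
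$\sigma<-\eta$ on $\partial\Om$. For $0\leq\delta<\eta$ let
$G_\delta=\Om\cap\{\sigma<-\delta\}$. We shall use twice the following fact.

\begin{itemize}
\item[$(*)$] If $V>0$ is a continuous supersolution of \eqref{E} in $G_\delta$
which tends to $0$ at $\partial\Om$ and to $+\infty$ at $\{\sigma=-\delta\}$,
then $u_\mu\leq V$ in $G_\delta$.
\end{itemize}

\noindent Indeed, $\min\{V,u_\mu\}$, extended by $u_\mu$ outside $G_\delta$, is a
continuous positive supersolution in $\Om$, and Proposition \ref{comp} applies.

\medskip\noindent
{\bf Step 1:} {\it $u_\mu$ is bounded on compact subsets of
$\ol\Om\setminus\ol{\Om_0}$, uniformly in $\mu$.}

We use a barrier of Keller--Osserman type. Let $\delta\in(0,\eta)$ and
$\gamma=\frac2{p-1}$. Choose a positive $h\in C^2(G_\delta)$ equal to
$(-\sigma-\delta)^{-\gamma}$ near $\{\sigma=-\delta\}$ and to $\sigma_\Om$ near
$\partial\Om$. For $A$ large, $\LL h\leq A^{p-1}kh^p$ in $G_\delta$. This holds
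near $\{\sigma=-\delta\}$ because $\gamma+2=\gamma p$, near $\partial\Om$
because $\LL h<0$, and elsewhere by compactness. So $Ah$ is a supersolution for
every $\mu\leq\lambda_0$, and $(*)$ gives $u_\mu\leq Ah$ in $G_\delta$.

\medskip\noindent
{\bf Step 2:} {\it $u_\mu/\|u_\mu\|_{L^\infty(\Om_0)}\to\phi_{\Om_0}$ uniformly
in $\ol{\Om_0}$.}

Inequality \eqref{gap} reads $(\lambda_0-\mu)M\geq\lambda_0m$, and $m>0$ is
nondecreasing in $\mu$. Hence $M=\|u_\mu\|_{L^\infty(\Om_0)}\to+\infty$. By Step
1, Lemma \ref{norm} applies with $D=\Om_0$. Its limit vanishes outside $\Om_0$,
so $\|u_\mu\|_{L^\infty(\Om)}=M$ for $\mu$ close to $\lambda_0$. The claim
follows.

\medskip\noindent
{\bf Step 3:} {\it $u_\mu\to+\infty$ uniformly in $\ol{\Om_0}$.}

Fix $T>0$. In the strip $S=\Om\cap\{|\sigma|<r\}$ let $w=T(\sigma+r)^2/(4r^2)$,
so that $0\leq w\leq T$. Since $\nabla\sigma\neq0$ on $\partial\Om_0$, we can fix
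$r\in(0,\eta)$ so small that
\[
\Mm(D^2w)\geq\frac T{2r^2}\big(\lambda|\nabla\sigma|^2-Cr\big)>k_1T^p
\quad\mbox{in }S,
\]
where $C$ depends only on $\sigma$ and the ellipticity constants. By Step 2, for
$\mu$ close to $\lambda_0$ we have $u_\mu\geq T$ on $\{\sigma\geq r\}$, and so
$u_\mu\geq w$ on $\partial S$. At a negative minimum of $u_\mu-w$ in $S$ we would
have $u_\mu<T$, hence $\Mm(D^2w)\leq ku_\mu^p\leq k_1T^p$, which is impossible.
Thus $u_\mu\geq w$ in $S$, and $u_\mu\geq T/4$ in $\ol{\Om_0}$.

\medskip\noindent
{\bf Step 4:} {\it The limit outside the sanctuary.}

By monotonicity, Step 1 and (C), $u_\mu$ converges locally uniformly in
$\Om\setminus\ol{\Om_0}$ to a positive solution $U$ of the equation in
\eqref{large}. The bound $U\leq Ah$ gives $U=0$ on $\partial\Om$. Since
$U\geq u_\mu$ for every $\mu$, Step 3 gives $U=+\infty$ on $\partial\Om_0$.
Finally, any positive solution $V$ of \eqref{large} is a supersolution of
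\eqref{E} for $\mu<\lambda_0$. By $(*)$ with $\delta=0$ we get $u_\mu\leq V$,
and therefore $U\leq V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCPR} H. Berestycki, I. Capuzzo Dolcetta, A. Porretta, L. Rossi,
\emph{Maximum Principle and generalized principal eigenvalue for degenerate
elliptic operators}, J. Math. Pures Appl. 103 (2015), 1276--1293.

\bibitem{BNV} H. Berestycki, L. Nirenberg, S.R.S. Varadhan, \emph{The principal
eigenvalue and maximum principle for second-order elliptic operators in general
domains}, Comm. Pure Appl. Math. 47 (1994), 47--92.

\bibitem{BD} I. Birindelli, F. Demengel, \emph{Eigenvalue, maximum principle and
regularity for fully non linear homogeneous operators}, Commun. Pure Appl. Anal.
6 (2007), 335--366.

\bibitem{BGL} I. Birindelli, G. Galise, F. Leoni, \emph{Fully nonlinear logistic
equations with sanctuary}, arXiv:2603.29885 (2026).

\bibitem{CC} L.A. Caffarelli, X. Cabr\'e, \emph{Fully Nonlinear Elliptic
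Equations}, Amer. Math. Soc. Colloq. Publ. 43, Providence, 1995.

\bibitem{CIL} M.G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to
viscosity solutions of second order partial differential equations}, Bull. Amer.
Math. Soc. 27 (1992), 1--67.

\bibitem{DL} D. Daners, J. L\'opez-G\'omez, \emph{Global dynamics of generalized
logistic equations}, Adv. Nonlinear Stud. 18 (2018), 217--236.

\bibitem{DP} M. del Pino, \emph{Positive solutions of a semilinear elliptic
equation on a compact manifold}, Nonlinear Anal. 22 (1994), 1423--1430.

\bibitem{DH} Y. Du, Q. Huang, \emph{Blow-up solutions for a class of semilinear
elliptic and parabolic equations}, SIAM J. Math. Anal. 31 (1999), 1--18.

\bibitem{FKLM} J.M. Fraile, P. Koch Medina, J. L\'opez-G\'omez, S. Merino,
\emph{Elliptic eigenvalue problems and unbounded continua of positive solutions
of a semilinear elliptic equation}, J. Differential Equations 127 (1996),
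295--319.

\bibitem{GK} G. Galise, S. Kitano, \emph{Fully nonlinear logistic equations with
sanctuary regions and nonlocal diffusion}, arXiv:2610.09271 (2026).

\bibitem{Ou} T. Ouyang, \emph{On the positive solutions of semilinear equations
$\Delta u+\lambda u-hu^p=0$ on the compact manifolds}, Trans. Amer. Math. Soc.
331 (1992), 503--527.

\bibitem{PW} M.H. Protter, H.F. Weinberger, \emph{Maximum Principles in
Differential Equations}, Prentice-Hall, Englewood Cliffs, 1967.

\bibitem{QS} A. Quaas, B. Sirakov, \emph{Principal eigenvalues and the Dirichlet
problem for fully nonlinear elliptic operators}, Adv. Math. 218 (2008),
105--135.

\end{thebibliography}

\end{document}
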